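# Posterior contraction for nonlinear Hawkes processes: sharp rates, unbounded memory and growing dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sulem, Rivoirard and Rousseau proved L¹ posterior contraction for nonlinear Hawkes processes of fixed dimension and bounded memory. In their setting we remove the logarithmic losses, add L² loss, and find the exact rate that prior-mass and entropy conditions guarantee for the ReLU link. We then prove a contraction theorem for unbounded memory whose constants do not depend on the dimension. For kernels with power-law decay it gives adaptive rates that are minimax up to logarithms. The main new tool is a dimension-free reverse Poincaré inequality for nonlinear Hawkes processes.

## 1. Setting and previous work

For a parameter $f=(\nu,h)$, with kernels vanishing on $(-\infty,0]$, put
$$x^k_t(f)=\nu_k+\sum_{l=1}^K\int_{(-\infty,t)}h_{lk}(t-s)\,dN^l_s,\qquad \lambda^k_t(f)=\phi_k(x_t^k(f)).$$
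The links $\phi_k$ are known. Under $P$, the process $N$ is stationary on $\mathbb R$, has finite mean rates $\mu_k$, and has intensity $\lambda^0=\lambda(f_0)$ in its natural filtration $(\mathcal G_t)$. The posterior is $\Pi(df\mid N)=\ell(f)\Pi(df)/D$, where $D=\int\ell\,d\Pi$ and
$$\log\ell(f)=\sum_k\Big[\int_0^T\log\frac{\lambda^k_t(f)}{\lambda^k_t(f_0)}\,dN^k_t-\int_0^T\big(\lambda^k_t(f)-\lambda^k_t(f_0)\big)dt\Big].$$
Priors live on bounded kernels. They may depend on $T$ and may charge unstable parameters. We write $\|f\|_p^p=\sum|\nu_k|^p+\sum\|h_{lk}\|_p^p$, and $\mathcal N$ for covering numbers.

The best previous results are the following.

* **Nonlinear links, fixed $K$, kernels supported in $(0,A]$.** Sulem, Rivoirard and Rousseau [15, Theorem 3.2] extend the linear theory of [4]. Under prior-mass and entropy conditions at a level $\epsilon_T$ with $T\epsilon_T^2\gtrsim\log^3T$, their L¹ rate is $\epsilon_T$ if $\inf\phi_k>0$, and $\epsilon_T\sqrt{\log T}$ for links such as the sigmoid and softplus. Measuring prior mass in L² costs a further $\sqrt{\log\log T}$. A variational version is in [16].
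* **ReLU link.** The rate $\epsilon_T\log T$ is stated in [15, Proposition 3.5] under
$$E\big[1\{\lambda_0^k(f_0)>0\}/\lambda_0^k(f_0)\big]<\infty\quad\text{for all }k.\tag{R}$$
The authors expect (R) to fail often, and ask whether it is sharp.
* **L² loss.** Duverger and Rousseau [5] obtain $\epsilon_T\log T$ for a linear true process with fixed $K$ and bounded memory, using random series priors.
* **Growing $K$.** Rousseau, Rivoirard and Sulem [13] treat linear processes with bounded memory and $\log K=o(\sqrt T)$. Their rate for the parameters is exponential in the sparsity, and they ask whether this is an artefact. Frequentist bounds for high-dimensional intensities are in [2].

For long memory, [9] studies a scalar functional, the branching ratio. I know of no posterior contraction theorem for unbounded memory, or for nonlinear links with growing $K$. These two questions and the minimax rate are listed as open in [15].

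## 2. Results

Fix $B\ge1$. The following is assumed throughout.

**(S)** Each $\phi_k$ is nonnegative, nondecreasing and $B$-Lipschitz, and $\phi_k(x)\le B+\kappa_kx_+$ with $\kappa_k\in[0,B]$. We have $|\nu_k^0|\le B$ and $\|h^0_{lk}\|_\infty\le B$. The matrix $(\|h^0_{lk}\|_1)$ has row and column sums at most $B$. With $S_{lk}=\kappa_k\|(h^0_{lk})_+\|_1$, the matrix $\sum_{n\ge0}((1+1/B)S)^n$ has column sums at most $B$.

For a fixed model with bounded integrable kernels, the last condition holds for large $B$ as soon as $S$ has spectral radius below one. Bounded links correspond to $\kappa_k=0$. For unbounded links, [15] needs the spectral norm to be below one.

Except for ReLU, we also assume:

**(L)** $\phi_k(0)\ge1/B$, and $\log\phi_k$ is $B$-Lipschitz.

Either alternative in [15, Assumption 3.1] implies (L).

### 2.1 Bounded memory and fixed dimension

Here $K,A,f_0$ are fixed, all kernels are supported in $(0,A]$, and $N$ is observed on $[-A,T]$. The local invertibility assumed in [15] implies:

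**(I)** $|\phi_k(y+x)-\phi_k(y)|\ge(|x|\wedge1)/B$ for all $x$, and all $y$ of the form $\nu^0_k$ or $\nu^0_k+h^0_{lk}(s)$.

Equip $\big(\{0\}\cup([K]\times(0,A])\big)\times[K]$ with the measure $m$ built from counting and Lebesgue measures. Define
$$u_f(0,k)=\phi_k(\nu_k),\qquad u_f((l,s),k)=\phi_k(\nu_k+h_{lk}(s)),$$
$$d_1(f)=\|u_f-u_{f_0}\|_{L^1(m)},\qquad d_2(f)=\big\||u_f-u_{f_0}|\wedge1\big\|_{L^2(m)}.$$

**Theorem 1.** Assume (S), (L) and (I). Let $p\in\{1,2\}$, $\epsilon_T\to0$ and $T\epsilon_T^2\to\infty$. Suppose that
$$\Pi(\|f-f_0\|_2\le c_1\epsilon_T)\ge e^{-c_1T\epsilon_T^2},\tag{P1}$$
and that for some sets $\mathcal F_T$,
$$\Pi(\mathcal F_T^c)=o(e^{-C_0T\epsilon_T^2}),\qquad\log\mathcal N(c_2\epsilon_T,\mathcal F_T,\|\cdot\|_p)\le c_2T\epsilon_T^2.\tag{P2}$$
Here $C_0$ depends only on the model and $c_1$. Then, for a large constant $M$,
$$E\,\Pi\big(f\notin\mathcal F_T\ \text{or}\ d_p(f)>M\epsilon_T\mid N\big)\to0.$$

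By (I), $d_p(f)\ge c\,\||f-f_0|\wedge1\|_p$. So the rate $\epsilon_T$ holds for $\|f-f_0\|_p$ when the kernels in $\mathcal F_T$ are uniformly bounded. It also holds for $\|f-f_0\|_1$ when the links have uniformly Lipschitz inverses on the values $\nu_k$ and $\nu_k+h_{lk}(s)$, $f\in\mathcal F_T\cup\{f_0\}$.

The proof of [15, Lemma A.4] uses this last property, and some such restriction is necessary. Take $K=1$, the sigmoid link, and the uniform prior on $f_0$ and $f_T=(\nu^0,h^0+T^21_{(0,T^{-2}]})$. The two intensities are bounded and differ on a time set of expected length $O(1/T)$. Hence $\ell(f_T)\to1$ in probability, although $\|f_T-f_0\|_1=1$.

For ReLU, let $f_0+\eta$ be obtained by adding $\eta$ to each $\nu_k^0$ and to each kernel on $(0,A]$. Put
$$\Psi(a,b)=a\log(a/b)-a+b,\qquad\omega(\eta)^2=\sum_kE\,\Psi\big(\lambda^k_0(f_0),\lambda_0^k(f_0+\eta)\big),\quad 0<\eta\le1.$$

**Theorem 2.** Let $\phi_k(x)=x_+$, and assume (S) and (I).

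**(a)** Theorem 1 holds with (L) dropped and (P1) replaced by the following: for some $\eta_T\in(0,1]$ with $\omega(\eta_T)\le c_1\epsilon_T$,
$$\Pi(f_0\le f\le f_0+\eta_T)\ge e^{-c_1T\epsilon_T^2}.$$

**(b)** This is sharp for every $f_0$. Let $\eta_T\to0$ and $T\eta_T^2\to\infty$. There is $\delta_T\asymp\omega(\eta_T)$ such that, for the uniform prior on $\{f_0+\eta_T,(1+\delta_T)f_0\}$, the posterior mass of $(1+\delta_T)f_0$ tends to one in probability.

**(c)** Always $c\eta\le\omega(\eta)\le C\sqrt\eta$. Moreover:

1. If $\mathrm{Leb}\{s:h^0_{lk}(s)\ne0,\ |h^0_{lk}(s)-y|\le u\}\le Cu$ for all $l,k,y$ and $u>0$, then $\omega(\eta)\le C\eta\sqrt{\log(e/\eta)}$.
2. If (R) fails, then $\omega(\eta)/\eta\to\infty$ as $\eta\to0$.
3. For $K=1$, $\nu^0=1$ and $h^0=-\frac121_{(0,A]}$, condition (R) holds but $\omega(\eta)\asymp\sqrt\eta$.

Item 1 covers triangular and truncated exponential kernels of either sign, without (R). Items 2 and 3 show that (R) is necessary for a lossless rate but not sufficient. In particular, Case 1 of [15, Proposition 3.5] fails for priors depending on $T$. Its Kullback–Leibler bound omits the times at which $\lambda(f_0)=0<\lambda(f)$.

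### 2.2 Unbounded memory and arbitrary dimension

Now $K$ and $f_0$ may depend on $T$, and $h^0$ may have unbounded support. We observe $N$ on $[-T,T]$, and the prior kernels are supported in $(0,T]$. As in [13], the prior is a product over receiving nodes, so the posterior factorises.

Fix a node $k$ and drop it from the notation. Thus $f=(\nu,(h_l)_{l\le K})$, and $\ell(f)$ is the $k$-th factor of the likelihood ratio. Write $|h(t)|$ for the Euclidean norm in $\mathbb R^K$, and
$$d(h,h')^2=\sum_l\int_0^\infty\big((h_l-h'_l)^2\wedge1\big),\qquad\mathrm{rms}(f)^2=E\big(x_0(f)-x_0(f_0)\big)^2.$$

**(J)** $|\sqrt{\phi_k(y+x)}-\sqrt{\phi_k(y)}|\ge B^{-1}e^{-B|y|}(|x|\wedge1)$ for all $x$, and all $y$ in a set that almost surely contains $x_0(f_0)$.

The sigmoid and softplus satisfy (L) and (J). So does the linear model with nonnegative kernels, true baselines at least $2\underline\nu>0$ and prior baselines at least $\underline\nu$: take $\phi(x)=x\vee\underline\nu$.

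**Theorem 3.** Assume (S), (L) and (J). There are $c,C>0$, depending only on $B$, with the following property. Let $0<\eta\le\epsilon\le c$, and suppose that for some set $\mathcal F$:

* (Q1) $\Pi(\mathrm{rms}(f)\le\eta)\ge e^{-T\epsilon^2}$;
* (Q2) $\Pi(\mathcal F^c)\le e^{-3T\epsilon^2}$ and $\log\mathcal N(\epsilon^2,\mathcal F,\|\cdot\|_1)\le BT\epsilon^2$;
* (Q3) $\int_a^\infty|h-h^0|^2\le B/a$ for all $a\ge B$ and $f\in\mathcal F$.

Then
$$d(h,h^0)\le C\epsilon\qquad\text{and}\qquad|\nu-\nu^0|\wedge1\le C(\epsilon+\|h-h^0\|_1)$$
outside a set of expected posterior probability at most
$$C\Big(\frac{\eta^2}{\epsilon^2}+\frac1{T\epsilon^2}+Ke^{-T}\Big).$$

Suppose that the memory and the kernels are uniformly bounded and that at most $s_0$ kernels are nonzero. Then (Q3) is automatic, and $\|h-h^0\|_1\le C\sqrt{s_0}\,\epsilon$. So the exponential dependence on sparsity in [13] is not intrinsic.

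Theorem 3 does not contain Theorems 1 and 2. It measures entropy at the finer scale $\epsilon^2$, and it excludes ReLU with inhibition.

For explicit rates we use the usual contraction condition.

**(S\*)** Condition (S) holds with $\kappa_k$ a Lipschitz constant of $\phi_k$ and $S_{lk}=\kappa_k\|h^0_{lk}\|_1$. The row sums of $\sum_nS^n$ are also at most $B$.

Fix an integer $\beta_0\ge1$ and a number $\alpha_0\ge1$. Define a prior in three steps.

1. Draw a nonempty $J\subset[K]$ and integers $1\le a,b\le T$ with probability proportional to $e^{-2w}$, where $w=|J|(ab\log T+\log K)$.
2. For $l\in J$ and $1\le j\le ab$, let $h_l(t)$ on $((j-1)/b,j/b]$ be a polynomial in $bt-j+1$ of degree less than $\beta_0$. Set $h=0$ elsewhere. Draw $\nu$ and all coefficients independently and uniformly on $[-T,T]$.
3. Condition the resulting law on $|h(t)|\le3B(1+t)^{-\alpha_0}$ for all $t$.

**Theorem 4.** Assume (S\*), (L) and (J). Suppose that $h^0=(h^0_l)_l$ has at most $s_0$ nonzero coordinates, where $1\le s_0\le K$. Suppose also that it is $\beta$-Hölder on $(0,\infty)$ with constant $B$, as an $\mathbb R^K$-valued function, and that $|h^0(t)|\le B(1+t)^{-\alpha}$. Here $0<\beta\le\beta_0$, $\alpha>1$ and $\alpha\ge\alpha_0$. Put
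$$\rho_T=\Big(\frac{s_0\log T}{T}\Big)^{\beta/(2\beta+1)},\qquad r_T^2=\rho_T^{2-1/\alpha}+\frac{s_0\log K}{T}.$$

**(a)** If $r_T\to0$, then $E\,\Pi(\|h-h^0\|_2>M_Tr_T\mid N)\to0$ for every $M_T\to\infty$. If also $K$ is fixed and $\alpha_0=\alpha$, then $\|f-f_0\|_1$ contracts at rate $\rho_T^{1-1/\alpha}$.

**(b)** Take $K=2$, sigmoid or softplus links, and $B$ large. For $p=1,2$, the minimax L$^p$ rate over this class is at least of order
$$T^{-\frac{\beta}{2\beta+1}\left(1-\frac1{p\alpha}\right)}.$$
For Hölder kernels on $(0,A]$ it is at least of order $T^{-\beta/(2\beta+1)}$.

With $\alpha_0=1$, the prior does not use $\alpha$, $\beta$ or $s_0$. The last lower bound is attained exactly by Theorem 1, with the uniform prior on an $\epsilon_T$-net of a bounded Hölder ball, whose entropy is $O(\epsilon_T^{-1/\beta})$.

## 3. Two general lemmas

We use the standard exponential supermartingale [10]. For predictable $\varrho\ge0$ with $\int\varrho\lambda^0<\infty$,
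$$E\Big[\prod_{\text{points}}\varrho\ \exp\Big(-\int(\varrho-1)\lambda^0\Big)\Big]\le1.\tag{1}$$
Products and integrals run over a bounded time interval and the nodes under consideration. In particular $E\ell(f)\le1$.

**Lemma 5.** Under (S), $E\exp\big(c(N^k(I)-C|I|)\big)\le2$ for every $k$ and every bounded interval $I$. The constants depend only on $B$. In particular $\mu_k\le C$.

*Proof.* Let $\theta>0$ solve $e^\theta-1=(1+1/B)\theta$, and put
$$\xi_k(I)=\Big(N^k(I)-(1+1/B)\int_I\lambda^k_t(f_0)\,dt\Big)_+.$$
By (1), $P(\xi_k(I)>x)\le e^{-\theta x}$, so $Ee^{\theta\xi_k(I)/2}\le2$. By (S),
$$N^k(I)\le\xi_k(I)+C|I|+(1+1/B)\sum_l\int\kappa_k(h_{lk}^0)_+(u)\,N^l(I-u)\,du.$$
Iterate this inequality. The remainder after $n$ steps has mean $|I|\sum_l\mu_l[((1+1/B)S)^n]_{lk}$, which tends to zero. Hence, almost surely,
$$N^k(I)\le\sum_l\int\big(C|I|+\xi_l(I-u)\big)R_{lk}(du)$$
for deterministic measures with $\sum_lR_{lk}(\mathbb R_+)\le B$. Jensen's inequality finishes the proof. ∎

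The next lemma is a form of the testing argument of [6] that uses only the true law. For predictable $v$ with $|v|\le1/2$, define on $[0,T]$
$$\Delta(v,f)=\int\big[v(\lambda(f)-\lambda^0)-2v^2\lambda^0\big].$$

**Lemma 6.** Partition $\mathcal F$ into $n$ measurable cells and attach such a process $v_i$ to cell $i$. Write $\Delta(f)=\Delta(v_i,f)$ on that cell. For $x,y>0$,
$$E\,\Pi\big(f\notin\mathcal F\text{ or }\Delta(f)>\log n+y+2x\mid N\big)\le P(D<e^{-y})+e^y\Pi(\mathcal F^c)+2e^{-x}.$$

*Proof.* Let $Z_i=\prod(1-v_i)^{-1}\exp\big(-\int v_i\lambda^0/(1-v_i)\big)$. By (1), $\max_iZ_i\le ne^x$ outside an event of probability $e^{-x}$. Since $v/(1-v)\le v+2v^2$, for $f$ in cell $i$ we have
$$\frac{\ell(f)e^{\Delta(f)}}{Z_i}\le\prod\frac{(1-v_i)\lambda(f)}{\lambda^0}\,\exp\Big(-\int\big((1-v_i)\lambda(f)-\lambda^0\big)\Big).$$
The right side has mean at most one by (1); times at which $\lambda^0=0$ only decrease it. Therefore
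$$E\big[\ell(f);\ \max_iZ_i\le ne^x,\ \Delta(f)>\log n+y+2x\big]\le e^{-y-x}.$$
Integrate this over $\mathcal F$, use $E\ell(f)\le1$ on $\mathcal F^c$, and divide by $D$ on $\{D\ge e^{-y}\}$. ∎

For a set $\mathcal B$ with normalised restricted prior $\Pi_{\mathcal B}$, Jensen's inequality gives
$$-\log D\le-\log\Pi(\mathcal B)+\int(-\log\ell)\,d\Pi_{\mathcal B}.\tag{2}$$
We also have the decomposition
$$-\log\ell(f)=\int\Psi(\lambda^0,\lambda(f))\,dt+\int\log\frac{\lambda^0}{\lambda(f)}\,(dN-\lambda^0dt).\tag{3}$$
Since $\Psi(a,b)\le(b-a)\log(b/a)$, condition (L) implies
$$\Psi\big(\phi_k(y),\phi_k(y+x)\big)\le B^2x^2.\tag{4}$$

## 4. Proofs of Theorems 1 and 2

In this section constants may depend on the fixed model, and $\epsilon=\epsilon_T$. Let $\Xi_t$ be the configuration in $(t-A,t]$, seen from $t$. It is a Markov process. Put $V_t=1+N(t-A,t]$. Endpoint conventions affect neither time integrals nor expectations at fixed times.

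**Lemma 7.** The process $\Xi$ is mixing. If $|G(\Xi_t)|\le\eta V_t$, then $\operatorname{Var}\int_0^TG(\Xi_t)\,dt\le CT\eta^2$.

*Proof.* Start from any state, and let $a_k(t)$ be the mean of $N^k(t-A,t]$. The total intensity is at most $C(1+N[t-A,t))$. Comparison with a Yule process shows that $a_k$ is locally bounded, and at most $CV_0$ on $[0,A]$. For $t\ge A$,
$$a_k(t)\le C+\sum_l\int_0^A\kappa_k(h^0_{lk})_+(u)\,a_l(t-u)\,du.$$
Choose a positive vector $w$ and $\vartheta<1$ with $\sum_lw_lS_{lk}\le\vartheta w_k$. The numbers $b_j=\max_k\sup_{[jA,(j+1)A]}a_k/w_k$ satisfy $b_j\le C+\vartheta\max(b_{j-1},b_j)$. Hence $b_j\le C'+\vartheta^jb_0$.

For large $t_0$ the transition kernel therefore satisfies $P_{t_0}V\le V/2+C$. Requiring that no new point occurs gives $P_{t_0}(\cdot,\{\emptyset\})\ge e^{-Ct_0V}$. Harris' theorem [8, Theorem 1.2] states that such a drift condition, with minorisation on the sublevel sets of $V$, gives geometric convergence in the $V$-weighted supremum norm. Since also $P_tV\le CV$ for $t\le t_0$,
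$$|E[G(\Xi_t)\mid\Xi_0]-EG(\Xi_0)|\le C\eta e^{-ct}V_0.$$
Both claims follow, because $EV_0^2<\infty$ by Lemma 5. ∎

**Separation.** As in [4, 15], we use isolated points. Put $\sigma_t=0$ if $[t-A,t)$ is empty. Put $\sigma_t=(l,s)$ if it contains exactly one point, of type $l$ and at time $t-s$. Otherwise leave $\sigma_t$ undefined. Where it is defined, $\lambda_t^k(f)=u_f(\sigma_t,k)$ for every $f$.

Let $m_T$ be the occupation measure of $(\sigma_t,k)$ over $[0,T]\times[K]$. We claim that, with probability tending to one,
$$cT\,m\le m_T\le CT\,m.\tag{5}$$
The density of $m_T$ is at most $T\vee N[-A,T]$, which gives the upper bound. For the lower bound, empty windows have positive probability, and $\phi_l(\nu_l^0)>0$ by (I). So the points of type $l$ with no other point within distance $A$ have a positive rate. By the ergodic theorem, there are at least $cT$ of them in $[0,T-A]$, and windows are empty for a time at least $cT$. After each such point, $\sigma$ runs through all of $\{l\}\times(0,A]$. This proves (5).

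Partition $\mathcal F_T\cap\{d_p>M\epsilon\}$ into at most $e^{c_2T\epsilon^2}$ cells of L$^p$ diameter at most $2c_2\epsilon$. Choose $f_i$ in cell $i$ and put $g_i=u_{f_i}-u_{f_0}$. On that cell, $\|u_f-u_{f_i}\|_{L^p(m)}\le C\epsilon$. We take $v_i$ to be a function of $(\sigma_t,k)$, equal to zero when $\sigma_t$ is undefined. Let $\theta$ be a small constant.

For $p=1$, take $v_i=\theta M\epsilon\operatorname{sign}(g_i)$. On (5),
$$\Delta(f)\ge T\big[\theta M\epsilon\,(c\,d_1(f_i)-C\epsilon)-C\theta^2M^2\epsilon^2\big].$$
For $p=2$, take $v_i=\theta\operatorname{sign}(g_i)(|g_i|\wedge1)$. On (5), Cauchy–Schwarz gives
$$\Delta(f)\ge T\big[c\theta\, d_2(f_i)^2-C\theta\epsilon\, d_2(f_i)-C\theta^2d_2(f_i)^2\big].$$
In both cases $\Delta(f)\ge c'M^2T\epsilon^2$ for large $M$. Treat the rest of $\mathcal F_T$ as one more cell, with $v=0$. By Lemma 6 with $x=T\epsilon^2$ and $y=C_0T\epsilon^2$, Theorems 1 and 2(a) reduce to
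$$P(D<e^{-C_0T\epsilon^2})\to0.\tag{6}$$

**Proof of (6) for Theorem 1.** Let $\mathcal B$ be the ball in (P1). Put $y^k_t=x^k_t(f)-x^k_t(f_0)$ and $n_j=N((j-1)A,jA]$. By Cauchy–Schwarz, for almost every $t$,
$$(y_t^k)^2\le V_t\Big[(\nu_k-\nu^0_k)^2+\sum_l\int(h_{lk}-h^0_{lk})^2(t-s)\,dN^l_s\Big].$$
Since $\lambda^0\le CV$, it follows that
$$\sum_k\int_0^T(1+\lambda^k_t(f_0))(y_t^k)^2dt\le C\|f-f_0\|_2^2\sum_{-1\le j\le T/A+2}(1+n_j)^3.$$
By Lemma 5 and the ergodic theorem, the last sum is at most $CT$ with probability tending to one.

Average (3) over $\Pi_{\mathcal B}$. By (4) and (L), its first term and the predictable variation of its martingale term are then at most $CT\epsilon^2$. By Lenglart's inequality, the martingale term exceeds $T\epsilon^2$ with probability at most $C/(T\epsilon^2)+o(1)$. Now (2) gives (6). ∎

**Proof of Theorem 2(c).** Write $Y=x_0^k(f_0)$ and $V=V_0$. The two intensities in $\omega$ are $Y_+$ and $(Y+\eta V)_+$. For $b\ge a$ we have $\Psi(a,b)\le\min\big(b-a,(b-a)^2/a\big)$. If $Y\le0$, the divergence vanishes unless $|Y|<\eta V$. Hence
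$$\Psi\big(Y_+,(Y+\eta V)_+\big)\le V^2\min(\eta,\eta^2/|Y|).\tag{7}$$
This gives $\omega^2\le C\eta$. The event of an empty window gives $\omega^2\ge c\eta^2$.

For item 2, the left side of (7) divided by $\eta^2$ tends to $V^2/(2Y)$ on $\{Y>0\}$; apply Fatou's lemma. In item 3, $Y\in\frac12\mathbb Z$, so (R) holds. Also $Y=0$ on the event $\{V=3\}$, which has positive probability, so $\omega^2\ge c\eta$.

For item 1, it suffices to prove $E[V^2;|Y|\le u]\le Cu$ for $u<\nu_k^0$, and then sum (7) over dyadic ranges of $|Y|$. For $s\in(-A,0)$, let $\Sigma_s$ be $\nu_k^0$ plus the contribution to $Y$ of the points before $s$. This process is predictable and takes at most $V$ values. If $|Y|\le u$, the last point $(s,l)$ with a nonzero contribution satisfies
$$h^0_{lk}(-s)\ne0,\qquad|\Sigma_s+h^0_{lk}(-s)|\le u.$$
The set of times $s$ with this property has length at most $CuV$. Yule comparison gives $E[V^2\mid\mathcal G_s]\le C(1+N[-2A,s))^2$, also at the jump times. Sum over the points and apply the compensation formula to get
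$$E[V^2;|Y|\le u]\le Cu\,E(1+N[-2A,0])^4\le Cu.\qquad∎$$

**Proof of (6) for Theorem 2(a).** Let $\mathcal B=\{f_0\le f\le f_0+\eta_T\}$ and
$$G_t=\sum_k\Psi\big(\lambda_t^k(f_0),\lambda_t^k(f_0+\eta_T)\big)\le K\eta_TV_t.$$
For $b\ge a$, the function $\Psi(a,b)$ increases in $b$, and $a\log^2(b/a)\le2\Psi(a,b)$. So on $\mathcal B$, the first term of (3) and the predictable variation of the second are at most $2\int_0^TG_t\,dt$. By Lemma 7 and (c), this integral has mean $T\omega(\eta_T)^2$ and variance at most $CT\omega(\eta_T)^2$. Conclude with Lenglart's inequality and (2), as above. ∎

**Proof of Theorem 2(b).** The same estimates give
$$-\log\ell(f_0+\eta_T)=T\omega(\eta_T)^2(1+o_P(1)).$$
Let $\mu=\sum_k\mu_k$ and $\Lambda=\sum_k\int_0^T\lambda_t^k(f_0)\,dt$. Since ReLU is positively homogeneous,
$$-\log\ell((1+\delta)f_0)=(\delta-\log(1+\delta))\Lambda-\log(1+\delta)\,(N[0,T]-\Lambda).$$
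Here $\Lambda/T\to\mu$ and $N[0,T]-\Lambda=O_P(\sqrt T)$. For $\delta=\omega(\eta_T)/\sqrt\mu$, the expression equals $\frac12T\omega(\eta_T)^2(1+o_P(1))$. Since $T\omega(\eta_T)^2\to\infty$, the posterior odds of $(1+\delta)f_0$ tend to infinity. ∎

## 5. A reverse Poincaré inequality

With long memory or many active nodes, isolated points are too rare to be useful. We replace them by an integration by parts. Related arguments bound variances of Gibbs processes from below [3, 7]. In Sections 5 and 6, constants depend only on $B$.

Fix a bounded window $W=(\tau,\tau']\times[K]$ and condition on $\mathcal G_\tau$. Write $P_\tau,E_\tau$ for the conditional law and expectation, and $\gamma$ for the configuration in $W$. For $z=(s,l)\in W$, let $\lambda_z(\gamma)$ be the true intensity of node $l$ at time $s$, and put $q_z=\lambda_z\wedge1$. A superscript denotes the addition of a point: $G^z(\gamma)=G(\gamma+\delta_z)$.

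**Lemma 8.** Assume (S) and (L). For every bounded function $e$ on $W$ and every bounded functional $G$, almost surely,
$$\Big|E_\tau\int_We_zq_z\,(G^z-G)\,dz\Big|\le C\|e\|_{L^2(W)}\,(E_\tau G^2)^{1/2}.$$
The constant does not depend on $K$, on the window or on the past.

*Proof.* Let $Q$ be the unit-rate Poisson law on $W$. By the likelihood formula [10], the law of $\gamma$ has the positive $Q$-density
$$p(\gamma)=\prod_{z\in\gamma}\lambda_z\ \exp\int_W(1-\lambda_z)\,dz.$$
The same formula gives a probability density for any predictable intensity bounded by $C\lambda$. Indeed, such an intensity is at most an integrable function of time plus a multiple of the number of earlier points, so it does not explode.

Define
$$U=\sum_{z\in\gamma}e_zq_z\frac{p(\gamma-\delta_z)}{p(\gamma)}-\int_We_zq_z\,dz.$$
Mecke's formula states that $E_Q\sum_{z\in\gamma}g(z,\gamma)=\int E_Q\,g(z,\gamma+\delta_z)\,dz$. Since $q_z^z=q_z$, it gives
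$$E_\tau[UG]=E_\tau\int_W e_zq_z(G^z-G)\,dz.$$
It remains to prove $E_\tau U^2\le C\|e\|_2^2$.

Write $z<z'$ for the time order; then $q_z^{z'}=q_z$. Expand $U^2$ and apply Mecke's formula once and twice. The terms $E_\tau[q_zq_{z'}]$ cancel, leaving
$$E_\tau U^2=\int e_z^2\,E_Q\Big[q_z^2\frac{p^2}{p^z}\Big]dz+2\iint_{z<z'}e_ze_{z'}\,\Theta(z,z')\,dz\,dz',\tag{8}$$
where
$$\Theta(z,z')=E_Q\Big[q_zq_{z'}^z\frac{p^zp^{z'}}{p^{zz'}}\Big]-E_\tau[q_zq^z_{z'}].$$
The bounds below show that all terms are absolutely integrable.

Put $H((s,l),(s',l'))=|h^0_{ll'}(s'-s)|$. Adding $z$ to any configuration changes each of $\lambda_v$ and $\log\lambda_v$ by at most $BH(z,v)\le B^2$. Let $\tilde p$ and $\tilde E$ correspond to the intensity $\tilde\lambda=\lambda^z\lambda^{z'}/\lambda^{zz'}\le C\lambda$. Substituting in the formula for $p$ gives, for $z<z'$,
$$\frac{p^zp^{z'}}{p^{zz'}}=\tilde p\,\frac{\lambda_{z'}}{\lambda^z_{z'}}\,e^{I},\qquad I=\int_W\frac{(\lambda_v^{zz'}-\lambda_v^z)(\lambda_v^{zz'}-\lambda_v^{z'})}{\lambda_v^{zz'}}\,dv.$$
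Apply the Lipschitz bound to the first factor in $I$, and the log-Lipschitz bound to the remaining ratio. This gives the deterministic estimate
$$|I|\le CH_2(z,z'),\qquad H_2(z,z'):=\int_WH(z,v)H(z',v)\,dv\le B^2.$$
Before the time of $z'$ we have $\tilde\lambda=\lambda$, and $q_zq_{z'}^z$ depends only on the points before that time. Hence $E_\tau[q_zq_{z'}^z]=\tilde E[q_zq_{z'}^z]$, and
$$|\Theta(z,z')|\le\tilde E\,\Big|\frac{\lambda_{z'}}{\lambda_{z'}^z}e^I-1\Big|\le C\big(H(z,z')+H_2(z,z')\big).$$
By (S) and Schur's test, the kernels $H$ and $H_2$ have operator norms at most $B$ and $B^2$ on $L^2(W)$. So the second term of (8) is at most $C\|e\|_2^2$.

For the first term, let $\hat p$ be the density for the intensity $\lambda^2/\lambda^z$. Then
$$\frac{p^2}{p^z}=\frac{\hat p}{\lambda_z}\exp\int_W\frac{(\lambda_v^z-\lambda_v)^2}{\lambda^z_v}\,dv\le\frac{C\hat p}{\lambda_z}.$$
Since $q_z^2\le\lambda_z$, that term is also at most $C\|e\|_2^2$. ∎

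We now turn Lemma 8 into a lower bound along the observed path. The argument follows the small-ball method [12] in its block form [14].

Let $\Omega$ be the event that
$$\max_lN^l[-T,T]\le\Gamma T,\qquad\max_l\int_0^T|x^l_t(f_0)|\,dt\le\Gamma T,$$
$$\sum_l\int_T^\infty|h^0_l(u)|\,N^l([0,T]-u)\,du\le\Gamma T\sum_l\int_T^\infty|h_l^0|.$$
These are $2K+1$ conditions. Each is implied by a bound on a deterministic weighted average of counts in intervals of length at most $2T$. By Lemma 5 and Jensen's inequality, $P(\Omega^c)\le CKe^{-T}$ for a large constant $\Gamma\ge1$. On $\Omega$,
$$\int_0^T|x_t(f)-x_t(f')|\,dt\le\Gamma T\|f-f'\|_1\tag{9}$$
whenever each of $h,h'$ either equals $h^0$ or is supported in $(0,T]$.

Let $\psi$ be truncation to $[-2,2]$, and let $\chi(y)=e^{-B|y|}$. For fixed $f$, put
$$X_t=x_t(f)-x_t(f_0),\qquad Y_t=x_t(f_0),\qquad F_t=\psi(X_t)\chi(Y_t).$$
Let $g=h-h^0$, let $\bar g$ be its coordinatewise truncation to $[-1,1]$, and let $\delta=\|\bar g\|_2=d(h,h^0)$.

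**Proposition 9.** Assume (S) and (L). If $1\le a\le T/2$ and $\int_0^a|\bar g|^2\ge\delta^2/2>0$, then
$$P\Big(\Omega\cap\Big\{\int_0^TF_t^2\,dt<cT(\delta^2\wedge1)\Big\}\Big)\le e^{-cT/a}.$$

*Proof.* **Step 1: one window.** Take $W=(\tau,\tau+2a]\times[K]$. Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\tau+a,\tau+2a)$. For $z=(s,l)$ put $e_z(t)=\bar g_l(t-s)$, and let $r^2=\int_W\|e_z\|^2dz$. Then
$$a\delta^2/2\le r^2\le a\delta^2,\qquad\|e_z\|\le\delta\le\sqrt2\,r.$$
Adding a point gives $F^z-F=A_z+B_z$, where
$$A_z(t)=\big[\psi(X_t+g_l(t-s))-\psi(X_t)\big]\,\chi(Y_t+h_l^0(t-s)),$$
$$B_z(t)=\psi(X_t)\big[\chi(Y_t+h^0_l(t-s))-\chi(Y_t)\big].$$
Set $L=128\Gamma$. These terms have three properties.

* We have $|A_z|\le4|e_z|$ and $e_zA_z\ge0$. Where $|X_t|\le1$ and $|Y_t|\le L$, we have $e_zA_z\ge ce_z^2$.
* We have $|B_z(t)|\le C|h^0_l(t-s)||F_t|$, so $\int_W\|B_z\|^2dz\le C\|F\|^2$.
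* We have $e^{-B^2}|F|\le|F+B_z|\le e^{B^2}|F|$.

Put $\varrho=r+\|F\|$ and $\Phi=F/\varrho$. The first and third properties give $c\varrho\le\varrho^z\le C\varrho$. Moreover,
$$\Phi^z-\Phi=\frac{A_z}{\varrho^z}+R_z,\qquad R_z=\frac{B_z+\Phi(\varrho-\varrho^z)}{\varrho^z}.$$
Since $\|\Phi\|\le1$, we have $\|R_z\|\le(2\|B_z\|+4\|\Phi\|\|e_z\|)/\varrho^z$. Hence $\int_W\|R_z\|^2dz\le C\|\Phi\|^2$.

For each $t$, apply Lemma 8 to $e_\cdot(t)$ and $G=\Phi(t)$. Integrate over $t$ and use Cauchy–Schwarz, also for the term $R_z$. This gives
$$E_\tau\int_Wq_z\frac{\langle e_z,A_z\rangle}{\varrho^z}\,dz\le Cr\,(E_\tau\|\Phi\|^2)^{1/2}.\tag{10}$$

Call a pair $(z,t)$ *regular* if $|x_s^l(f_0)|\le L$, $|Y_t|\le L$ and $|X_t|\le1$. At such a pair $q_z\ge c$, by (L). Call the window *good* if the regular pairs carry at least half of the mass $r^2$ of $e_z(t)^2\,dz\,dt$.

The integral over $W$ in (10) is always nonnegative. It is at least $cr$ if the window is good and $\|F\|\le r$. So, for some $C_1\ge1$,
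$$P_\tau(\text{good},\ \|F\|\le r)\le C_1(E_\tau\|\Phi\|^2)^{1/2}.$$
Let $\theta=1/(8C_1)$ and $\pi=P_\tau(\|F\|>\theta r)$. Then $E_\tau\|\Phi\|^2\le\theta^2+\pi$, and therefore
$$P_\tau(\text{good})\le\pi+\tfrac18+C_1\sqrt\pi\le\tfrac14+C_2\pi.\tag{11}$$

**Step 2: many windows.** Place $n=\lfloor T/(2a)\rfloor\ge T/(4a)$ consecutive windows in $[0,T]$. Let $n_g$ count the good ones, and let $n_+$ count those with $\|F\|>\theta r$. By (11) and the Azuma–Hoeffding inequality, with probability at least $1-e^{-cn}$,
$$n_g-C_2n_+\le3n/8.\tag{12}$$

At a pair that is not regular, either $|x_s^l(f_0)|>L$, or $|Y_t|>L$, or $|F_t|\ge e^{-BL}$. The marginals satisfy $\int e_z(t)^2dt\le\|\bar g_l\|_2^2$ and $\int_We_z(t)^2dz\le\delta^2$. Summing over the windows and using Markov's inequality in time, we obtain on $\Omega$
$$(n-n_g)\frac{a\delta^2}4\le\delta^2\Big(\frac{2\Gamma T}L+e^{2BL}\int_0^TF_t^2\,dt\Big).$$
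So either $\int_0^TF_t^2\,dt\ge Te^{-2BL}/64$, or $n_g\ge n/2$. In the second case (12) gives $n_+\ge n/(8C_2)$, and then
$$\int_0^TF_t^2\,dt\ge n_+\theta^2r^2\ge cT\delta^2.\qquad∎$$

## 6. Proof of Theorem 3

We may assume $T\epsilon^2\ge1$, since otherwise the bound is trivial.

**Denominator.** Let $\mathrm{rms}(f)\le\eta$. The martingale term in (3) is integrable and centred, because $a|\log(a/b)|\le\Psi(a,b)+|a-b|$. By (4), $E[-\log\ell(f)]\le B^2T\eta^2$. Also $E(\log\ell(f))_+\le E\ell(f)\le1$. Hence $E(-\log\ell(f))_+\le B^2T\eta^2+1$. By (2), (Q1) and Markov's inequality,
$$P(D<e^{-2T\epsilon^2})\le\frac{B^2\eta^2}{\epsilon^2}+\frac1{T\epsilon^2}.$$

**Tests.** Partition $\mathcal F$ into at most $e^{BT\epsilon^2}$ cells of L¹ diameter at most $2\epsilon^2$. Choose $f_i=(\nu_i,h_i)$ in cell $i$. Write $\lambda_i=\lambda(f_i)$, and let $F_i$ and $\delta_i$ be the corresponding objects of Section 5. Take
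$$v_i=\frac{\lambda_i-\lambda^0}{4(\lambda_i+\lambda^0)}.$$
By (J),
$$\Delta(v_i,f_i)\ge\frac18\int_0^T\frac{(\lambda_i-\lambda^0)^2}{\lambda_i+\lambda^0}\ge\frac18\int_0^T\big(\sqrt{\lambda_i}-\sqrt{\lambda^0}\big)^2\ge c\int_0^TF_i^2.$$
On $\Omega$, (9) gives $\Delta(f)\ge c\int_0^TF_i^2-CT\epsilon^2$ throughout cell $i$. Apply Lemma 6 with $x=T\epsilon^2$ and $y=2T\epsilon^2$. Up to the error allowed in the theorem, the posterior is carried by the cells with
$$\int_0^TF_i^2\le CT\epsilon^2.\tag{13}$$

**Kernels.** Take $a=c'/\epsilon^2$, with $c'\le1/2$ so small that the bound in Proposition 9 is at most $e^{-(B+1)T\epsilon^2}$. For small $\epsilon$ we have $B\le a\le T/2$.

By (Q3), Proposition 9 applies to every $i$ with $\delta_i^2\ge2B/a$. A union bound shows that, on $\Omega$ and outside an event of probability $e^{-T\epsilon^2}$, every $i$ satisfies
$$\delta_i^2\le C\epsilon^2\qquad\text{or}\qquad\int_0^TF_i^2\ge cT(\delta_i^2\wedge1).$$
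For small $\epsilon$, (13) then forces $\delta_i\le C\epsilon$. Since $d(h,h_i)^2\le\|h-h_i\|_1\le2\epsilon^2$ on the cell, we get $d(h,h^0)\le C\epsilon$.

**Baseline.** On $\Omega$, the set $\{t\in[0,T]:|Y_t|\le2\Gamma\}$ has length at least $T/2$. On this set,
$$|\nu_i-\nu^0|\wedge1\le C|F_i(t)|+|x_t(\nu^0,h_i)-x_t(f_0)|.$$
Integrating, and using (13) and (9), gives $|\nu_i-\nu^0|\wedge1\le C(\epsilon+\|h_i-h^0\|_1)$. This extends to the whole cell, whose diameter is at most $2\epsilon^2$. ∎

## 7. Proof of Theorem 4

**Lemma 10.** Under (S\*), for bounded integrable $g=h-h^0$,
$$\mathrm{rms}(f)^2\le\Big(\nu-\nu^0+\sum_l\mu_l\int g_l\Big)^2+C\|g\|_2^2.$$

*Proof.* We must bound the variance of $G=\sum_l\int g_l(-t)\,dN_t^l$. By truncation and Fatou's lemma we may assume that $g$ has compact support. Then $G\in L^2$ by Lemma 5.

Under (S\*), the stationary law with finite rates is unique. It is obtained by thinning a unit Poisson process, keeping an atom $(s,l,\theta)$ when $\theta\le\lambda_s^l(f_0)$ [1, Theorem 7]. By the covariance identity [11, Theorem 1.5],
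$$\operatorname{Var}G=\sum_lE\iint\big(E[\nabla_{s,l,\theta}G\mid\text{atoms before }s]\big)^2\,d\theta\,ds,$$
where $\nabla$ is the change caused by adding the atom.

The added atom has no effect unless $\theta\le\lambda^l_s(f_0)$. In that case it creates one discrepancy between the two thinned processes. A discrepancy of type $j$ contributes at most $\varphi_{jj'}(u)=\kappa_{j'}|h^0_{jj'}(u)|$ to the rate of discrepancies of type $j'$ at lag $u$. Their conditional mean measure is locally finite by Yule comparison. By iteration, it is bounded by row $l$ of $\mathcal R=\sum_{n\ge0}\varphi^{*n}$, shifted by $s$. Therefore
$$\operatorname{Var}G\le\sum_l\mu_l\int\Big(\sum_j\int|g_j(-s-u)|\,\mathcal R_{lj}(du)\Big)^2ds.$$
The matrix of total masses of $\mathcal R$ is $\sum_nS^n$. Schur's test and $\mu_l\le C$ finish the proof. ∎

**Proof of (a).** Constants may now also depend on $\alpha,\beta,\beta_0$. Write $\rho=\rho_T$ and $r=r_T$, and note that $Tr^2\ge\log(KT)$.

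*Prior mass.* Take $J$ of size $s_0$ containing the indices of the nonzero kernels. Take $a=\lceil\rho^{-1/\alpha}\rceil$ and $b=\lceil C\rho^{-1/\beta}\rceil$. This model has $w\le CTr^2$. Piecewise Taylor expansion gives an element $h^*$ of the model, with bounded coefficients, such that on $(0,a]$
$$|h^*(t)-h^0(t)|\le B3^{-\alpha}\rho\le B(1+t)^{-\alpha}.$$
Hence
$$\|h^*-h^0\|_2^2\le C(a\rho^2+a^{1-2\alpha})\le Cr^2.$$
Put $\nu^*=\nu^0+\sum_l\mu_l\int(h_l^0-h_l^*)$. Then $|\nu^*|\le C\sqrt{s_0}\le T/2$ for large $T$.

Perturb $\nu^*$ and each coefficient by at most $T^{-4}$. This respects the envelope in step 3 of the prior. By Lemma 10 it keeps $\mathrm{rms}(f)\le Cr$. Already before conditioning, these perturbations have prior mass at least
$$e^{-2w-1}\,T^{-5(\beta_0s_0ab+1)}\ge e^{-C_1Tr^2}.$$
Here we used that the sum of $e^{-w}$ over all models is at most $e$ for $T\ge3$. So (Q1) holds with $\eta=Cr$ and $\epsilon=M'_Tr$, where $M_T'\to\infty$ so slowly that $\epsilon\to0$.

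*Sieve.* Let $\mathcal F$ consist of the parameters in the prior's support that belong to models with $w\le4T\epsilon^2$. The normalising constant in step 1 is at least $(KT)^{-2}$, and the event in step 3 has mass at least $e^{-C_1Tr^2}$. Thus
$$\Pi(\mathcal F^c)\le(KT)^2e^{C_1Tr^2+1-4T\epsilon^2}\le e^{-3T\epsilon^2}.$$
There are at most $e^{1+4T\epsilon^2}$ such models. Each has at most $CT\epsilon^2/\log T$ coordinates and satisfies $|J|a\le T$. A coordinate grid of mesh $cT^{-2}$ is therefore an $\epsilon^2$-net in L¹, with at most $e^{CT\epsilon^2}$ points. Also $|h(t)-h^0(t)|\le4B/(1+t)$. So (Q2) and (Q3) hold after enlarging the constant $B$ in Theorem 3.

Since the kernels are uniformly bounded, $d$ is equivalent to the L² distance. Since $\log K=o(T)$, Theorem 3 gives the L² claim.

If $K$ is fixed and $\alpha_0=\alpha$, then with $a=\lceil\rho^{-1/\alpha}\rceil$,
$$\|h-h^0\|_1\le\sqrt{Ka}\,\|h-h^0\|_2+Ca^{1-\alpha}\le CM'_T\,\rho^{1-1/\alpha}.$$
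The baseline bound in Theorem 3 completes the L¹ claim. ∎

**Proof of (b).** Let both baselines be zero, and let $h_{12}$ be the only nonzero kernel. Then $N^1$ is Poisson, and $N^2$ is Poisson conditionally on $N^1$.

Put $\rho=T^{-\beta/(2\beta+1)}$, $a=\lceil\rho^{-1/\alpha}\rceil$, $b=\lceil\rho^{-1/\beta}\rceil$ and $n=ab$. Fix a smooth nonzero $\zeta$ supported in $(0,1)$ with $\int\zeta=0$. Consider
$$h_\theta(t)=c_0\rho\sum_{j=1}^n\theta_j\,\zeta(bt-j+1),\qquad\theta\in\{0,1\}^n.$$
For small $c_0$, these kernels satisfy all the assumptions.

Even if the whole of $N^1$ is revealed, (4) and $\int h_\theta=0$ bound the Kullback–Leibler divergence between two of these laws by
$$2TB^2\mu_1\|h_\theta-h_{\theta'}\|_2^2\le Cc_0^2T\rho^2a\le Cc_0^2n.$$
The Varshamov–Gilbert lemma gives $2^{n/8}$ vectors at mutual Hamming distance at least $n/8$. Their kernels are at L$^p$ distance at least $c\rho a^{1/p}\asymp\rho^{1-1/(p\alpha)}$. For small $c_0$, Fano's inequality [17, Chapter 2] shows that every estimator errs by at least half this distance, with probability bounded away from zero, under one of these laws.

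For bounded memory, use the same construction with $n=\lfloor Ab\rfloor$. ∎

## References

1. P. Brémaud, L. Massoulié. Stability of nonlinear Hawkes processes. *Ann. Probab.* 24 (1996).
2. B. Cai, J. Zhang, Y. Guan. Latent network structure learning from high dimensional multivariate point processes. arXiv:2004.03569.
3. D. Dereudre, D. Flimmel. Non-hyperuniformity of Gibbs point processes with short-range interactions. *J. Appl. Probab.* 61 (2024).
4. S. Donnet, V. Rivoirard, J. Rousseau. Nonparametric Bayesian estimation for multivariate Hawkes processes. *Ann. Statist.* 48 (2020).
5. M. Duverger, J. Rousseau. The Bernstein–von Mises theorem and efficiency for semiparametric inference in multivariate Hawkes processes. arXiv:2603.23655.
6. S. Ghosal, A. van der Vaart. Convergence rates of posterior distributions for noniid observations. *Ann. Statist.* 35 (2007).
7. J. Ginibre. Rigorous lower bound on the compressibility of a classical system. *Phys. Lett. A* 24 (1967).
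8. M. Hairer, J. Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. *Seminar on Stochastic Analysis, Random Fields and Applications VI* (2011).
9. M. Herrera-Marín. Minimax and adaptive inference for branching ratios under long memory. arXiv:2609.38267.
10. J. Jacod. Multivariate point processes: predictable projection, Radon–Nikodym derivatives, representation of martingales. *Z. Wahrsch. Verw. Gebiete* 31 (1975).
11. G. Last, M. Penrose. Poisson process Fock space representation, chaos expansion and covariance inequalities. *Probab. Theory Related Fields* 150 (2011).
12. S. Mendelson. Learning without concentration. *J. ACM* 62 (2015).
13. J. Rousseau, V. Rivoirard, D. Sulem. Estimation in linear high dimensional Hawkes processes: a Bayesian approach. arXiv:2510.24182.
14. M. Simchowitz, H. Mania, S. Tu, M. Jordan, B. Recht. Learning without mixing: towards a sharp analysis of linear system identification. *COLT* (2018).
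15. D. Sulem, V. Rivoirard, J. Rousseau. Bayesian estimation of nonlinear Hawkes processes. *Bernoulli* 30 (2024); arXiv:2103.17164. Statements and numbering refer to the arXiv version.
16. D. Sulem, V. Rivoirard, J. Rousseau. Scalable and adaptive variational Bayes methods for Hawkes processes. arXiv:2212.00293.
17. A. Tsybakov. *Introduction to Nonparametric Estimation.* Springer (2009).
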